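\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\LL{\mathcal L}
\newcommand\OO{\mathcal O}
\newcommand\NN{\mathcal N}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\fm{\mathfrak m}
\newcommand\fg{\mathfrak g}
\newcommand\fp{\mathfrak p}
\newcommand\Nm{\mathrm N}
\newcommand\Cl{\mathrm{Cl}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Ree{\operatorname{Re}}

\begin{document}
\title[Thin sectors and distinct distances]{Sums of two squares in thin sectors, and distinct distances in grids of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

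\begin{abstract}
A square grid of $N$ points determines about $N/\sqrt{\log N}$ distinct distances, whereas an $N^{1-\alpha}\times N^{\alpha}$ grid with fixed $\alpha<1/2$ determines about $N$. We determine how one behavior turns into the other, by giving an asymptotic formula for the $a\times b$ grid that is uniform in all $a\ge b\ge1$. There are two Gaussian phase transitions, at $a/b=(\log N)^{(\log2)/2}$ and $a/b=(\log N)^{\log 2}$, and between them the leading coefficient oscillates. We also find the order of magnitude for all convex subsets of any fixed planar lattice, and so characterize those that determine $o(N)$ distances. The main step is an asymptotic formula, saving a power of $\log x$, for the number of integers up to $x$ that are norms of Gaussian integers in a prescribed thin region.
\end{abstract}
\maketitle

\section{Introduction}
Let $D(P)$ be the number of distinct nonzero distances determined by a set $P$ of $N$ points in the plane. Erd\H{o}s \cite{Er46} deduced from Landau's theorem on sums of two squares that a square grid has $D(P)\asymp N/\sqrt{\log N}$, and conjectured that no set does substantially better. Guth and Katz \cite{GK15} proved that $D(P)\gg N/\log N$ for every $P$. Pieces of lattices are the standard examples of sets with $D(P)=o(N)$, and it is natural to ask which pieces have this property.

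The shape matters. Write $D(a,b)$ for the number of distances in $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$, where $a\ge b$ and $N=ab$. Cilleruelo, Sharir and Sheffer \cite{CSS14} showed that $D(a,b)\asymp N$ when $a/b$ is a positive power of $N$. Their proof bounds the number of pairs of points equidistant from a corner, and it continues to work while $a/b$ exceeds a suitable power of $\log N$. To our knowledge, even the location of the transition to $o(N)$ has remained unknown. The problem amounts to counting the $n\le x$ for which the circle $u^2+v^2=n$ has a lattice point on a given short arc, and three difficulties arise.
\begin{enumerate}
\item[(i)] For large $b$ there are $\gg b^2\log b$ equidistant pairs. Thus counting pairs cannot show that $D(a,b)\gg N$ when $a/b=o(\log N)$.
\item[(ii)] The angles of lattice points are well understood for almost all sums of two squares $n$. See K\'atai--K\"ornyei \cite{KK76} and Erd\H{o}s--Hall \cite{EH99} for the discrepancy, \cite{EH99} for the extreme gaps, and Kurlberg--Lester \cite{KL21} for Poisson spacings. Such results bear on grids that are nearly square. For longer grids, the integers to be counted have density zero among the sums of two squares.
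\item[(iii)] We cannot average over the position of the arc. Indeed the answer depends on it, because reflections in lines of rational slope force coincidences.
\end{enumerate}
In this paper we prove a counting theorem that overcomes these difficulties. From it and its proof we obtain:
\begin{itemize}
\item An asymptotic formula for $D(a,b)$, with no restriction on $a/b$.
\item The order of magnitude of $D(P)$ for convex subsets of every planar lattice, with a necessary and sufficient condition for $D(P)=o(N)$.
\end{itemize}
The three ranges that appear parallel those predicted, and partly established, by Blomer and Granville \cite{BG06} for binary quadratic forms of large discriminant. A Gaussian transition at $(\log N)^{\log2}$ also occurs in the work of Green and Soundararajan \cite{GS24} on the forms $u^2+dv^2$.

We briefly describe the method. We first replace the angles of the large prime factors of $n$ by independent uniform variables; a random model of this kind also underlies \cite{KL21}. The small prime factors and the arc together determine a target set, which some signed sum of the random angles must hit. Random sums of this type go back to Erd\H{o}s and R\'enyi \cite{ER65}, and Poisson laws in finite groups were given by Erd\H{o}s--Hall \cite{EH78} and Ma--Tang \cite{MT26}. We prove a version for arbitrary symmetric targets with exponentially small relative error. It combines an inclusion--exclusion restricted by rank, in the spirit of Schmidt \cite{Sc58}, with an argument of Odlyzko \cite{Od88}. Finally, we apply the Landau--Selberg--Delange method to complex powers of the representation function. This evaluates the main term, and it lets us measure exceptional sets against that term.

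\subsection{The main result: General statement}
Throughout, $x$ is sufficiently large and
\[\LL:=\log x,\qquad Y:=\log\log x,\qquad \delta:=10^{-4}.\]
Let $r(n)$ be the number of ideals of $\Z[i]$ of norm $n$, with $r(t)=0$ for $t\notin\mathbb N$. The \textsf{angle} of $z\ne0$ is $\vartheta(z):=\frac2\pi\arg z\in\T:=\R/\Z$. The size of all our counts is governed by
\[\Pi(x,\eta):=\frac1\LL\sum_{k\ge0}\frac{(Y/2)^k}{k!}\min\{1,2^k\eta\}.\]
We call closed real intervals $(I_n)_{n\le x}$ \textsf{$\eta$-admissible} if
\[I_1\supseteq I_2\supseteq\cdots\qquad\text{and}\qquad |I_n|\le\min\{1,\eta\sqrt{x/n}\}.\]
Choose a point $\alpha$ common to all the $I_n$. Let $v_0$ be a shortest nonzero Gaussian integer whose angle has a representative $t_0\in\R$ with $|t_0-\alpha|\le\LL^{-1/10}$. Let $q$ be the odd part of $|v_0|^2$, and put
\begin{equation}\label{eq:lambda}
\lambda(n):=|I_n|\,r(n)-\dist(t_0,\R\setminus I_n)\,r(n/q).
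\end{equation}
The second term accounts for lattice points that are paired by reflection in the line through $v_0$. All prime factors of $q$ are $1 \bmod 4$, so $\frac12|I_n|r(n)\le\lambda(n)\le|I_n|r(n)$.

\begin{thm}\label{thm:main}
Fix $K\ge1$. Let $\LL^{-K}\le\eta\le\LL^{-1/5}$ and let $(I_n)$ be $\eta$-admissible. Let $R$ be the number of positive integers $n\le x$ of the form $|z|^2$ with $z\in\Z[i]$ and $\vartheta(z)\in I_n \bmod 1$. Then
\[R=\sum_{n\le x}\big(1-e^{-\lambda(n)}\big)+O_K\big(x\,\Pi(x,\eta)\,\LL^{-\delta}\big).\]
If every $I_n$ has length $\eta$, the main term is $\asymp x\,\Pi(x,\eta)$.
\end{thm}

\subsection{Distinct distances in rectangular grids}
Let $\chi$ be the nontrivial character mod $4$. With $z=2^{s-1}$ and the convention $0^s=0$ for all $s$, define
\begin{gather}
C(s):=\frac{L(1,\chi)^z}{\Gamma(z)}\prod_p\Big(1-\frac1p\Big)^z\Big(1-\frac{\chi(p)}p\Big)^z\sum_{j\ge0}\frac{r(p^j)^s}{p^j},\label{eq:C}\\
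W(s):=\Big(\frac2\pi\Big)^s\frac{\Gamma(1-s)\,C(s)}{s(1-s/2)},\qquad V(t):=\frac1{2\pi i}\int_{\Ree s=1/2}W(s)\,t^s\,\mathrm ds.\label{eq:V}
\end{gather}
Here $C(0)=0.764\ldots$ is the Landau--Ramanujan constant and $C(1)=\pi/4$.

\begin{thm}\label{thm:grid}
Let $a\ge b\ge1$ be integers. Put $x=a^2+b^2$, and define $\xi$ by $2^\xi=\sqrt x/b$. Then, with absolute implied constants,
\begin{align*}
D(a,b)&=\big(1+O(\LL^{-\delta})\big)\sum_{n\le x}\Big\{1-\exp\Big(-\frac{2b\,r(n)}{\pi\sqrt n}\Big)\Big\}\\
&=\big(1+O(\LL^{-\delta})\big)\,\frac x\LL\sum_{k\ge0}\frac{(Y/2)^k}{k!}\,V(2^{k-\xi}).
\end{align*}
\end{thm}

Both transitions can be read off from the last series. Let $\Phi$ be the standard normal distribution function.

\begin{cor}\label{cor:grid}
In the notation of Theorem \ref{thm:grid}, the following hold.

\textup{\textbf{(1)}} Uniformly in $a\ge b\ge1$,
\[D(a,b)=\frac{C(0)\,x}{\sqrt{\log x}}\Big\{\Phi\Big(\frac{Y/2-\xi}{\sqrt{Y/2}}\Big)+O(Y^{-1/2})\Big\}.\]

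\textup{\textbf{(2)}} Fix $\epsilon>0$. If $\kappa:=\xi/Y\in[\frac12+\epsilon,1-\epsilon]$, then
\[D(a,b)=\frac{ab\,\{\Psi_\kappa(\xi)+O_\epsilon(1/Y)\}}{(\log x)^{1-\kappa+\kappa\log\kappa}\sqrt{\log\log x}},\qquad
\Psi_\kappa(\xi):=\frac1{\sqrt{2\pi\kappa}}\sum_{k\in\Z}(2\kappa)^{\xi-k}V(2^{k-\xi}).\]
The function $\Psi_\kappa$ has period $1$, is $\asymp_\epsilon1$, and is not constant.

\textup{\textbf{(3)}} Uniformly in $a\ge b\ge1$,
\[D(a,b)=ab\,\Big\{\Phi\Big(\frac{\xi-Y}{\sqrt Y}\Big)+O(Y^{-1/2})\Big\}.\]
\end{cor}
Thus for $a/b\le(\log N)^{(\log2)/2-\epsilon}$, almost every sum of two squares up to $a^2+b^2$ is a squared distance. For $a/b\ge(\log N)^{\log2+\epsilon}$, almost all distances from a corner are different.

\subsection{Distinct distances in convex subsets of lattices}
Call a planar lattice \textsf{arithmetic} if its Gram matrix is proportional to a rational matrix. The square and triangular lattices are examples. The \textsf{width} of a set is the least width of a closed strip containing it.

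\begin{thm}\label{thm:convex}
Fix a lattice $\Lambda\subset\R^2$. Let $P$ consist of the points of $\Lambda$ in a bounded convex set. Assume that $N=\#P$ is large and that $P$ is not contained in a line. Let $d$ be its diameter and $w$ its width. Then, with constants depending only on $\Lambda$,
\[D(P)\asymp\begin{cases}d^2\,\Pi(d^2,w/d)&\text{if $\Lambda$ is arithmetic},\\ N&\text{otherwise}.\end{cases}\]
Along a sequence of such sets with $N\to\infty$, we have $D(P)=o(N)$ if and only if $\Lambda$ is arithmetic and
\begin{equation}\label{eq:criterion}
\frac{\log(d/w)-\log2\cdot\log\log N}{\sqrt{\log\log N}}\longrightarrow-\infty.
\end{equation}
\end{thm}

\subsection*{Notation and Conventions}
Implied constants, and the point from which $x$ counts as large, may depend on anything declared fixed. We write $|\cdot|$ for Lebesgue measure and $\|t\|$ for the distance to the nearest integer. Real intervals are reduced mod $1$ when compared with angles. Sectors have their vertex at the origin. A nonzero lattice vector is \textsf{primitive} if it is the shortest one on its ray. A quantity is \textsf{negligible} if it is $O_A(x\LL^{-A})$ for every $A$. We put
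\[y:=\exp(Y^6),\quad M:=\exp(Y^8),\quad\Delta:=\exp(-Y^2),\quad\ell:=\LL^{-1/10},\quad x_0:=x\LL^{-1/5}.\]
We have not tried to optimize $\delta$.

\section{Key analytic inputs: Thin sectors, prime angles, and complex moments}\label{sec:inputs}
For the sake of Theorem \ref{thm:convex}, we work in the ring of integers $\OO$ of a fixed imaginary quadratic field. Let $\chi$ be its character, $\Cl$ its class group (written additively), and $\nu\in\{2,4,6\}$ its number of units. Now $r=1*\chi$ counts ideals of $\OO$, and $C,W,V$ are defined by \eqref{eq:C} and \eqref{eq:V}.

The map $\vartheta(z):=\frac\nu{2\pi}\arg z$ is a homomorphism from the principal fractional ideals to $\T$. Since $\T$ is divisible, we may extend it to all fractional ideals. Put
\[\gamma(\mathfrak a):=([\mathfrak a],\vartheta(\mathfrak a))\in G:=\Cl\times\T.\]
As $\mathfrak a\overline{\mathfrak a}=(\Nm\mathfrak a)$, we have $\gamma(\overline{\mathfrak a})=-\gamma(\mathfrak a)$. On each class, $\vartheta$ is a translate of the normalized argument of Hecke's ideal numbers. Hecke's prime number theorem for sectors, with the error term of Kubilius \cite{Ku52}, therefore reads as follows.

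\begin{lem}\label{lem:hecke}
There is $c_0>0$ such that, uniformly in $t\ge2$, $c\in\Cl$ and arcs $A\subset\T$,
\[\#\{\fp:\ \Nm\fp\le t,\ \gamma(\fp)\in\{c\}\times A\}=\frac{|A|}{\#\Cl}\operatorname{li}(t)+O\big(te^{-c_0\sqrt{\log t}}\big).\]
\end{lem}

The next lemma says that a thin sector contains at most one short primitive vector.

\begin{lem}\label{lem:sector}
Let $v_1,v_2,\dots$ be the primitive vectors of $\OO$ in a sector of opening $\theta\le1$, in order of nondecreasing length. For $X\ge2$,
\[\sum_{j\ge2,\ |v_j|\le X}|v_j|^{-2}\ll\theta\log X.\]
\end{lem}
\begin{proof}
Two of $v_1,\dots,v_j$ make an angle at most $\theta/(j-1)$, and they span a parallelogram of area $\gg1$. Hence $|v_j|^{-2}\ll\theta/(j-1)$. Now sum over $j\ll X^2$.
\end{proof}

\subsection{The function $\Pi$}
Let $Z$ and $Z'$ be Poisson variables with means $Y/2$ and $Y$. From the definition,
\begin{equation}\label{eq:PiPoisson}
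\Pi(x,\eta)=\LL^{-1/2}\,\E\min\{1,2^Z\eta\}=\eta\,\E\min\{1,2^{-Z'}/\eta\}.
\end{equation}
So $\Pi$ increases with $\eta$ and $\Pi/\eta$ decreases. Since $1/3<(\log2)/2$ and $\log2<1$, we also get
\begin{equation}\label{eq:PiEnds}
\Pi\asymp\LL^{-1/2}\ \text{ if }\eta\ge\LL^{-1/3},\qquad\Pi\asymp\eta\ \text{ if }\eta\le\LL^{-1}.
\end{equation}
The terms of the series for $\Pi$ decrease geometrically once $k\ge2Y$. Thus the terms with $k\le3Y$ dominate, and $\Pi(cx,\eta)\asymp\Pi(x,\eta)$ for fixed $c>0$.

For the rest of the section, assume that $\LL^{-K}\le\eta\le1$ and write $\eta=2^{-\kappa Y}$. Let $\kappa^*$ be the point of $[\frac12,1]$ nearest to $\kappa$, and define $\sigma\in[0,1]$ by $2^{\sigma-1}=\kappa^*$. For $k=\lfloor\kappa^*Y\rfloor$ we have $\min\{1,2^k\eta\}\asymp(2^k\eta)^\sigma$. Keeping only this term of $\Pi$ and using Stirling's formula gives
\begin{equation}\label{eq:Xi}
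\Xi:=x\,\eta^\sigma\LL^{\kappa^*-1}\ll\sqrt Y\,x\,\Pi(x,\eta).
\end{equation}

\subsection{The main term}
Define
\[S(x,\eta):=\sum_{n\le x}\Big\{1-\exp\Big(-\frac2\pi\eta\,r(n)\sqrt{x/n}\Big)\Big\},\qquad g(n):=\min\{1,\eta\,r(n)\sqrt{x/n}\}.\]

\begin{prop}\label{prop:S}
Uniformly for $\LL^{-K}\le\eta\le1$,
\begin{gather}
S(x,\eta)=\frac x\LL\sum_{k\ge0}\frac{(Y/2)^k}{k!}V(2^k\eta)+O(x\Pi\LL^{-1/2}),\label{eq:Sseries}\\
S(x,\eta)\asymp\sum_{n\le x}g(n)\asymp\sum_{n\le x}\min\{1,\eta\,r(n)\}\asymp x\Pi.\label{eq:Sorder}
\end{gather}
\end{prop}
\begin{proof}
Let $0\le\Ree s\le1$ and $z=2^{s-1}$. The series $\sum_nr(n)^sn^{-u}$ equals $\zeta(u)^zL(u,\chi)^z$ times an Euler product that is holomorphic and bounded for $\Ree u\ge3/4$, uniformly in $s$. The majorant $r(n)^{\Ree s}$ is of the same form. The Landau--Selberg--Delange theorem \cite[Theorem II.5.2]{Te15} therefore gives, uniformly in $s$ and $t\ge3$,
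\begin{equation}\label{eq:LSD}
\sum_{n\le t}r(n)^s=C(s)\,t(\log t)^{z-1}+O\big(t(\log t)^{|z|-2}\big).
\end{equation}
By partial summation,
\begin{equation}\label{eq:LSD2}
\sum_{n\le x}r(n)^s(x/n)^{s/2}=\frac{C(s)}{1-s/2}\,x\LL^{z-1}+O\big((1+|s|)\,x\LL^{|z|-2}\big).
\end{equation}
Let $\sigma'$ be the point of $[1/Y,1-1/Y]$ nearest to $\sigma$. Replacing $\sigma$ by $\sigma'$ changes $\eta^\sigma\LL^{2^{\sigma-1}}$ by a bounded factor. We insert
\[1-e^{-t}=\frac1{2\pi i}\int_{\Ree s=\sigma'}\frac{\Gamma(1-s)}s\,t^s\,\mathrm ds\]
into $S(x,\eta)$ and apply \eqref{eq:LSD2}. This gives
\[S(x,\eta)=\frac x\LL\cdot\frac1{2\pi i}\int_{\Ree s=\sigma'}W(s)\,\eta^s\exp(2^sY/2)\,\mathrm ds+O(Y\,\Xi/\LL).\]
Expanding the exponential and using \eqref{eq:Xi} proves \eqref{eq:Sseries}.

The function $C$ is entire and bounded in vertical strips, so $W$ decays exponentially in them. Move the line in \eqref{eq:V} to $\Ree s=-1/2$, or to $\Ree s=3/2$. We cross one simple pole in each case, and obtain for all $t>0$
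\begin{equation}\label{eq:Vends}
V(t)=C(0)+O(t^{-1/2}),\qquad V(t)=\tfrac4\pi C(1)\,t+O(t^{3/2}).
\end{equation}
In particular $V(t)\ll\min\{1,t\}$, so $S(x,\eta)\ll x\Pi$.

Clearly $S(x,\eta)\asymp\sum g(n)\ge\sum\min\{1,\eta r(n)\}$. For $0\le k\le3Y$, the number of $n\le x$ that are products of $k+1$ distinct split primes is $\asymp x\LL^{-1}(Y/2)^k/k!$. This is the Sathe--Selberg theorem for split primes, given by \cite[Theorems II.5.2 and II.6.3]{Te15} applied to $\prod_{\chi(p)=1}(1+2zp^{-u})$. Such $n$ have $r(n)=2^{k+1}$, so $\sum\min\{1,\eta r(n)\}\gg x\Pi$.
\end{proof}

\subsection{Exceptional sets}
Let $k(n)$ be the number of primes $p>y$ dividing $n$.

\begin{lem}\label{lem:exceptional}
Let $\HH\subset[1,M]$ be a set of integers composed of split primes, with $\sum_{h\in\HH}1/h\ll\ell\log M$. Then each of
\[\sum_{n\le x_0}g(n),\qquad\sum_{n\le x}g(n)e^{-k(n)/1000},\qquad\sum_{h\in\HH}\ \sum_{n\le x,\ h\mid n}g(n)\]
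is $\ll x\Pi\LL^{-\delta}$.
\end{lem}
\begin{proof}
For multiplicative $f$ with $0\le f(p^j)\le(j+1)^2$, we have the standard bound \cite[Theorem III.3.5]{Te15}
\begin{equation}\label{eq:HT}
\sum_{n\le t}f(n)\ll\frac t{\log 2t}\exp\Big(\sum_{p\le t}\frac{f(p)}p\Big).
\end{equation}
By dyadic decomposition, it remains true with the weight $\sqrt{t/n}$ inserted on the left. Also $g(n)\le\eta^\sigma r(n)^\sigma\sqrt{x/n}$ and $\sum_{p\le x}r(p)^\sigma/p=\kappa^*Y+O(1)$.

It follows that the first sum is $\ll\Xi\sqrt{x_0/x}=\Xi\LL^{-1/10}$. For the second, take $f(n)=r(n)^\sigma e^{-k(n)/1000}$. Since $(1-e^{-1/1000})\kappa^*>4\delta$, the sum is $\ll\Xi\LL^{-4\delta}Y^{O(1)}$. For the third, use $r(hn)\le r(h)r(n)$ and Cauchy--Schwarz to get
\[\ll\Xi\sum_{h\in\HH}\frac{r(h)}h\ll\Xi\,(\ell\log M)^{1/2}\Big(\sum_{h\le M}\frac{r(h)^2}h\Big)^{1/2}\ll\Xi\LL^{-1/20}Y^{O(1)}.\]
In each case \eqref{eq:Xi} completes the proof.
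\end{proof}

\section{A Poisson law for signed sums of random angles}

\begin{prop}\label{prop:poisson}
Let $k\ge1$, let $U$ be uniform on $\T^k$, and let $F=-F\subset\T$ be measurable. Put $\mu=2^{k-1}|F|$. Then, with an absolute implied constant,
\[\PP\big(\varepsilon\cdot U\in F\text{ for some }\varepsilon\in\{\pm1\}^k\big)=1-e^{-\mu}+O\big(e^{-k/1000}\min\{1,\mu\}\big).\]
\end{prop}
\begin{proof}
Let $\mathcal V$ be the set of sign vectors with $\varepsilon_1=1$, and let $E=\{\varepsilon\in\mathcal V:\varepsilon\cdot U\in F\}$. As $F=-F$, we must estimate $\PP(E\ne\emptyset)$. This is at most $\min\{1,\mu\}$, so we may assume that $k$ is large. Put $J=\lfloor k/100\rfloor$.

\textbf{Counting independent sets.} Call a linearly independent subset of $\mathcal V$ \textsf{bad} if its span contains a further element of $\mathcal V$. Consider a uniformly random $j\times k$ sign matrix with $1\le j\le J$, and identify each row with the element of $\mathcal V$ equal to it up to sign. A subspace of dimension $i$ contains at most $2^i$ sign vectors. So the rows are dependent with probability at most $2^{j-k}$.

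Suppose that the rows are independent and form a bad set. Then some $j$ columns form an invertible matrix, and some combination of the rows, with at least two nonzero coefficients, is a sign vector. Fix the positions of those columns and condition on their entries. The coefficient vector $c$ is determined by the $j$ signs it produces there, so it has at most $2^j$ possible values.

Every other column $\zeta$ must satisfy $c\cdot\zeta=\pm1$. This has probability at most $3/4$, because varying the two signs attached to two nonzero coefficients gives at least three values of $c\cdot\zeta$. Hence the rows form a bad set with probability at most
\[\binom kj2^j\Big(\frac34\Big)^{k-j}\le(200e)^{k/100}\Big(\frac34\Big)^{99k/100}\le e^{-k/5}.\]

Let $A_j$ and $B_j$ be the numbers of independent and of bad $j$-element subsets of $E$. Any $j$ independent vectors define a surjective homomorphism $\T^k\to\T^j$, so they all lie in $E$ with probability $|F|^j$. Therefore $\E A_j\le\mu^j/j!$ for all $j$, and for $1\le j\le J$,
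\begin{equation}\label{eq:AB}
\E A_j=\frac{\mu^j}{j!}\big(1+O(2^{j-k})\big),\qquad\E B_j\le e^{-k/5}\frac{\mu^j}{j!}.
\end{equation}

\textbf{Inclusion--exclusion.} We claim that
\begin{equation}\label{eq:incl}
\Big|\mathbf 1_{E=\emptyset}-\sum_{j=0}^J(-1)^jA_j\Big|\le2^{J+1}A_{J+1}+\sum_{j=1}^J2^jB_j.
\end{equation}
If $E$ has rank greater than $J$, each independent subset of size at most $J$ lies in one of size $J+1$. Thus $\sum_{j\le J}A_j\le2^{J+1}A_{J+1}$. If $E$ has rank $i\le J$ and is dependent, all its bases are bad, so $\sum_jA_j\le2^iB_i$. If $E$ has rank at most $J$ and is independent, the left side vanishes by the binomial theorem. This proves \eqref{eq:incl}.

Suppose first that $\mu\le k/1000$, so that $2e\mu/J\le3/5$. Taking expectations in \eqref{eq:incl}, and using \eqref{eq:AB} and Taylor's theorem, we find
\[\PP(E=\emptyset)-e^{-\mu}\ll\frac{(2\mu)^{J+1}}{(J+1)!}+e^{-k/5}(e^{2\mu}-1)\ll\mu e^{-k/200}\ll e^{-k/1000}\min\{1,\mu\}.\]
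If $\mu>k/1000$, apply this to a symmetric subset of $F$ with $\mu=k/1000$. Both $\PP(E=\emptyset)$ and $e^{-\mu}$ are then seen to be $O(e^{-k/1000})$.
\end{proof}

\section{Norms in thin regions: Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $\eta$ and $(I_n)$ be as in Theorem \ref{thm:main}. Until \S\ref{subsec:target} we allow any $\OO$, and define $R$ and $v_0$ with $\OO$ in place of $\Z[i]$. Since $\Pi\ge\eta/\LL$, negligible quantities are $O(x\Pi\LL^{-\delta})$.

\subsection{Passing to the random model}
Given $n$, let $m$ be its largest divisor with no prime factor above $y$, and let $k=k(n)$. With $U$ uniform on $G^k$, define
\[\psi(n):=\PP\big(\gamma(\fm)+\varepsilon\cdot U\in\{0\}\times I_n\text{ for some $\fm$ of norm $m$ and some }\varepsilon\in\{\pm1\}^k\big).\]

\begin{prop}\label{prop:transfer}
There is a set $\NN\subset[1,x]$, containing all but a negligible number of the $n\le x$ with $r(n)>0$, with the following properties. For $n\in\NN$ we have $m\le M$, and $n/m$ is a product of $k\ge1$ distinct split primes. Moreover, $R-\sum_{n\in\NN}\psi(n)$ is negligible.
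\end{prop}
\begin{proof}
Divide $(y,\infty)$ into the cells $(y(1+\Delta)^i,y(1+\Delta)^{i+1}]$, $i\ge0$. By Rankin's trick, the number of $n\le x$ with $m>M$ is at most
\[xM^{-1/\log y}\prod_{p\le y}\big(1-p^{-1+1/\log y}\big)^{-1}\ll x\Delta Y^{O(1)}.\]
The number divisible by $pp'$, with $p\le p'$ in the same cell, is at most $x\sum_{y<p\le x}p^{-1}(\Delta+1/p)$. Both counts are negligible, as is the number of $n\le M$.

Every remaining $n$ with $r(n)>0$ has the form $mp_1\cdots p_k$, where $m\le M$, $1\le k\le\LL$, and the $p_j$ are split primes in different cells. The \textsf{box} of $n$ consists of the integers obtained by keeping $m$ and letting each $p_j$ run over the split primes of its cell. Distinct boxes are disjoint, and $r(n)=2^kr(m)$ is constant on each. The box of $n$ lies within $T:=\lceil2\Delta\LL x\rceil$ of $n$.

Let $\NN$ be the union of the boxes contained in $[1,x]$ on which $|I_n|$ varies by at most $\sqrt\Delta$. If $T<n\le x-T$ lies in any other box, then $|I_{n-T}|-|I_{n+T}|>\sqrt\Delta$. These differences are nonnegative and sum to at most $2T$. So we discard only $O(T/\sqrt\Delta)$ further integers, which is negligible.

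Fix a box in $\NN$. For each $j$, choose $\fp_j$ independently and uniformly among the prime ideals above the split primes of the $j$-th cell. Then $n=m\prod\Nm\fp_j$ is uniform in the box. The ideals of norm $n$ have images $\gamma(\fm)+\sum_j\varepsilon_j\gamma(\fp_j)$ in $G$. For $t\ge y$, the error in Lemma \ref{lem:hecke} and the $O(\sqrt t)$ nonsplit prime ideals are both $\ll\Delta^2t/\log t$. Hence, uniformly in $c$ and $A$,
\[\PP\big(\gamma(\fp_j)\in\{c\}\times A\big)=|A|/\#\Cl+O(\Delta).\]

For a fixed interval $I$, consider the event that one of these images lies in $\{0\}\times I$. When the other variables are fixed, it says that $\gamma(\fp_j)$ lies in a disjoint union of at most $r(n)$ sets $\{c\}\times A$. So replacing the $\gamma(\fp_j)$ by the $U_j$, one at a time, changes its probability by $O(k\,r(n)\Delta)$.

Apply this to the smallest and the largest of the intervals $I_n$ occurring in the box. By the union bound, their probabilities in the model differ by at most $r(n)\sqrt\Delta$. Thus the proportion of the box counted by $R$ is $\psi(n)+O(r(n)\sqrt\Delta)$, for every $n$ in the box. The total error is $\ll\sqrt\Delta\sum_{n\le x}r(n)$, which is negligible.
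\end{proof}
For $n\in\NN$, the union bound also gives
\begin{equation}\label{eq:union}
\psi(n)\le\min\{1,|I_n|r(n)\}\le g(n).
\end{equation}

\subsection{Separating the angles of the small part}
Let $v\in\OO$ be primitive. Then $(v)=\mathfrak d\fg$, where $\mathfrak d$ is a product of distinct ramified primes and $\fg$ is coprime to $\overline\fg$. Put $h(v):=\Nm\fg$. This integer is composed of split primes and is $\asymp|v|^2$. Let $\HH$ be the set of values $h(v)\le M$ taken at primitive $v$ satisfying
\begin{equation}\label{eq:H}
0<\|\vartheta(v)\|\le\ell,\qquad\text{or}\qquad\|\vartheta(v)-\alpha\|\le\ell\ \text{ and }\ \vartheta(v)\ne\vartheta(v_0).
\end{equation}
Up to units, these $v$ lie in two sectors of opening $O(\ell)$, with a shortest vector of each omitted. So Lemma \ref{lem:sector} gives $\sum_{h\in\HH}1/h\ll\ell\log M$.

Let $\NN'$ consist of the $n\in\NN$ that exceed $x_0$ and have no divisor in $\HH$. By Lemma \ref{lem:exceptional} and Proposition \ref{prop:transfer},
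\begin{equation}\label{eq:discard}
\sum_{n\le x,\ n\notin\NN'}g(n)\ll x\Pi\LL^{-\delta}.
\end{equation}
For $n\in\NN'$ we have $|I_n|\le\eta\LL^{1/10}\le\ell$, and so $I_n\subset[\alpha-\ell,\alpha+\ell]$.

\begin{lem}\label{lem:separate}
Let $n\in\NN'$, and let $\fm\ne\fm'$ be ideals of norm $m$ in the same class. Then $\|\vartheta(\fm)-\vartheta(\fm')\|>\ell$.
\end{lem}
\begin{proof}
Otherwise $\fm/\fm'$ has a generator $\beta\ne1$ with $|\beta|=1$ and $|\arg\beta|\le2\pi\ell/\nu$. Let $v$ be the primitive vector on the ray through $1+\beta$. Then $\beta=v/\overline v$ and $0<\|\vartheta(v)\|\le\ell/2$. In the notation above, $\fm\overline\fg=\fm'\fg$, so $\fg\mid\fm$. Thus $h(v)$ divides $m$ and belongs to $\HH$, a contradiction.
\end{proof}

This already gives the order of magnitude in every field.

\begin{prop}\label{prop:order}
For every fixed $\OO$ we have $R\ll x\Pi(x,\eta)$. If every $I_n$ has length $\eta$, then $R\asymp x\Pi(x,\eta)$.
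\end{prop}
\begin{proof}
The upper bound follows from Proposition \ref{prop:transfer}, \eqref{eq:union} and \eqref{eq:Sorder}.

For the lower bound, let $n\in\NN'$. Let $X$ count the pairs $(\fm,\varepsilon)$ with $\varepsilon_1=1$ that satisfy the condition defining $\psi(n)$. Then $\E X=\eta r(n)/(2\#\Cl)$. By Lemma \ref{lem:separate}, two distinct pairs with the same $\varepsilon$ cannot both be counted. Two different $\varepsilon$ are linearly independent, so the $\T$-components of the corresponding sums are independent. Hence $\E X^2\le\E X+(\eta r(n))^2$, and
\[\psi(n)\ge(\E X)^2/\E X^2\gg\min\{1,\eta r(n)\}.\]
Sum over $n\in\NN'$, using \eqref{eq:discard} and \eqref{eq:Sorder}.
\end{proof}

\subsection{The measure of the target}\label{subsec:target}
Now let $\OO=\Z[i]$, so that $G=\T$, and let $n\in\NN'$. Put
\[F^+:=\bigcup_{\Nm\fm=m}\big(I_n+\vartheta(\fm)\big),\qquad F:=F^+\cup(-F^+).\]
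The set of angles $\vartheta(\fm)$ and the set of sign vectors are both symmetric. So $\psi(n)$ is exactly the probability in Proposition \ref{prop:poisson} for this $F$. By Lemma \ref{lem:separate}, the union defining $F^+$ is disjoint, and $|F^+|=|I_n|r(m)$.

Each ordered pair of ideals of norm $m$ is uniquely of the form $(\mathfrak c\fg,\mathfrak c\overline\fg)$ with $\fg$ coprime to $\overline\fg$. Their angles differ by $2\vartheta(\fg)$. Therefore
\[|F^+\cap(-F^+)|=\sum_{(\fg,\overline\fg)=1}r(m/\Nm\fg)\,\big|I_n\cap(2\vartheta(\fg)-I_n)\big|.\]
The last intersection has positive measure precisely when $2\vartheta(\fg)\equiv2t\pmod 1$ for some $t$ interior to $I_n$. Its measure is then $2\dist(t,\R\setminus I_n)$.

Such a $t$ is the angle of a generator $v$ of $\fg$ or of $(1+i)\fg$. This $v$ is primitive, with $h(v)=\Nm\fg$. If $\Nm\fg\mid m$, the second condition in \eqref{eq:H} must fail, and so $(v)=(v_0)$ and $t=t_0$. Only the odd part of $(v_0)$ can thus contribute to the sum, and its norm is $q$. We conclude that
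\[|F|=2|I_n|r(m)-2\dist(t_0,\R\setminus I_n)\,r(m/q).\]
A sector of opening $\pi\ell$ contains a disc of radius $1$ within $O(1/\ell)$ of the origin. Hence $q\ll\ell^{-2}$, so $q\le y$ and $2^kr(m/q)=r(n/q)$. Comparing with \eqref{eq:lambda}, we get $2^{k-1}|F|=\lambda(n)$. Proposition \ref{prop:poisson} now gives
\[\psi(n)=1-e^{-\lambda(n)}+O\big(e^{-k(n)/1000}g(n)\big)\qquad(n\in\NN').\]
We sum this using Lemma \ref{lem:exceptional}. The integers outside $\NN'$ are covered by \eqref{eq:discard}, in view of \eqref{eq:union} and the bound $1-e^{-\lambda(n)}\le g(n)$. With Proposition \ref{prop:transfer}, this proves the formula in Theorem \ref{thm:main}. Its last assertion follows from \eqref{eq:Sorder}. \qed

\section{Distinct distances in rectangular grids: Proofs of Theorem \ref{thm:grid} and Corollary \ref{cor:grid}}
In this section $\OO=\Z[i]$ and $\eta=b/\sqrt x=2^{-\xi}$. The first sum in Theorem \ref{thm:grid} is then $S:=S(x,\eta)$. The quantity $D:=D(a,b)$ counts the positive integers $u^2+v^2$ with $|u|<a$ and $|v|<b$.

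\subsection{Proof of Theorem \ref{thm:grid}}
We distinguish three ranges. In the first two, Proposition \ref{prop:S} shows that it suffices to prove $D=(1+O(\LL^{-\delta}))S$.

\textbf{Case 1: $\eta\ge\LL^{-0.3}$.} Let $B(t)$ count the sums of two squares in $[1,t]$. By \eqref{eq:LSD} with $s=0$, we have $B(x)=C(0)x\LL^{-1/2}(1+O(1/\LL))$. Put $\eta'=\LL^{-0.32}$. From $e^{-t}\ll t^{-1/10}$ and \eqref{eq:HT},
\begin{equation}\label{eq:wide}
\sum_{n\le x,\ r(n)>0}e^{-\eta'r(n)/2}\ll x\LL^{0.032+2^{-1.1}-1}\ll x\LL^{-0.501}.
\end{equation}
In particular, $S=(1+O(\LL^{-\delta}))B(x)$.

Let $\epsilon=\LL^{-0.01}$ and $x'=(1-\epsilon)^2x$. The rectangle $|u|<a$, $|v|<b$ contains the disc with center $(1-\epsilon)(a+ib)$ and radius $\epsilon b/2$. By convexity, it contains a sector of radius $\sqrt{x'}$ and opening $\epsilon\eta\ge\LL^{-0.31}$. Apply Theorem \ref{thm:main} at $x'$ to a constant interval of length $\eta'$ among the angles of this sector. By \eqref{eq:wide} and \eqref{eq:PiEnds},
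\[B(x)\ge D\ge B(x')-O(x\LL^{-1/2-\delta}).\]
Hence $D=(1+O(\LL^{-\delta}))B(x)$ as well.

\textbf{Case 2: $\LL^{-4}\le\eta<\LL^{-0.3}$.} The intervals
\[I_n:=\Big[0,\ \frac2\pi\arcsin\min\Big\{1,\frac{b-1}{\sqrt n}\Big\}\Big]\]
are $\eta$-admissible. With $\alpha=t_0=0$ we have $\lambda(n)=|I_n|r(n)$. Here $R$ counts the positive $n\le x$ of the form $u^2+v^2$ with $0\le v<b$. If $n<a^2$ then $|u|<a$ automatically, so $0\le R-D\le b^2+1$. Since $\Pi/\eta$ decreases in $\eta$, \eqref{eq:PiEnds} gives $\Pi\gg\eta\LL^{-0.2}$. Thus $b^2=x\eta^2\ll x\Pi\LL^{-0.1}$.

For $n>x_0$,
\[|I_n|=\frac{2b}{\pi\sqrt n}\Big(1+O\Big(\frac{b^2}n+\frac1b\Big)\Big)=\frac{2b}{\pi\sqrt n}\big(1+O(\LL^{-0.4})\big).\]
So $1-e^{-\lambda(n)}$ agrees with the $n$-th term of $S$ up to a factor $1+O(\LL^{-0.4})$. For $n\le x_0$ both are at most $g(n)$, and Lemma \ref{lem:exceptional} applies. Theorem \ref{thm:main} now yields $D=S+O(x\Pi\LL^{-\delta})$, which suffices by \eqref{eq:Sorder}.

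\textbf{Case 3: $\eta<\LL^{-4}$.} Here a crude form of the count in \cite{CSS14} is enough. Two grid points $(u,v)$, $(u',v')$ of equal norm with $u>u'$ satisfy
\[(u-u')(u+u')=(v'-v)(v'+v)=t,\qquad1\le t<b^2.\]
There are at most $\sum_{t<b^2}\tau(t)^2\ll b^2\LL^3$ such pairs, where $\tau$ is the divisor function. Hence $D=ab+O(b^2\LL^3)=x\eta(1+O(1/\LL))$.

Next, use $1-e^{-t}=t+O(t^2)$, Gauss's estimate $\sum_{n\le t}r(n)=\pi t/4+O(\sqrt t)$, and $\sum_{n\le x}r(n)^2/n\ll\LL^2$. These give $S=b\sqrt x+O(b^2\LL^2)=x\eta(1+O(1/\LL))$. Finally, \eqref{eq:Vends} reads $V(t)=t+O(t^{3/2})$. So the second main term in the theorem is $x\eta+O(x\eta^{3/2}\LL^{\sqrt2-1})$, which is again $x\eta(1+O(1/\LL))$. \qed

\subsection{Proof of Corollary \ref{cor:grid}}
With $Z,Z'$ as in \eqref{eq:PiPoisson}, the second main term in Theorem \ref{thm:grid} equals
\[x\LL^{-1/2}\,\E V(2^{Z-\xi})=b\sqrt x\ \E\big[2^{\xi-Z'}V(2^{Z'-\xi})\big].\]
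By \eqref{eq:Vends}, for all real $u$,
\[V(2^u)=C(0)\mathbf 1_{u\ge0}+O(2^{-|u|/2}),\qquad2^{-u}V(2^u)=\mathbf 1_{u\le0}+O(2^{-|u|/2}).\]
Each atom of $Z$ or $Z'$ has mass $O(Y^{-1/2})$. The Berry--Esseen theorem therefore gives (1), and gives (3) with $b\sqrt x$ in place of $ab$. We may replace $b\sqrt x$ by $ab$, because $b\sqrt x=ab(1+O(4^{-\xi}))$ and the value of $\Phi$ is $O(Y^{-1/2})$ when $\xi\le Y/2$.

For (2), put $\varphi(u)=(Y/2)^u/\Gamma(u+1)$ for $u\ge0$. The function $\log\varphi$ is concave. Its derivative at $\xi$ is $-\log(2\kappa)+O(1/Y)$, and its second derivative is $O(1/Y)$ for $u\ge\xi/2$. Hence
\[\varphi(\xi+u)=\varphi(\xi)(2\kappa)^{-u}\big(1+O((1+u^2)/Y)\big)\qquad(|u|\le\sqrt Y),\]
while $\varphi(\xi+u)\le\varphi(\xi)(2\kappa)^{-u}e^{O(|u|/Y)}$ for all $u\ge-\xi$. As $1+2\epsilon\le2\kappa\le2-2\epsilon$, the function $(2\kappa)^{-u}V(2^u)$ decays exponentially in both directions. It follows that
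\[\sum_{k\ge0}\varphi(k)V(2^{k-\xi})=\varphi(\xi)\big\{\sqrt{2\pi\kappa}\,\Psi_\kappa(\xi)+O_\epsilon(1/Y)\big\}.\]
Stirling's formula gives $\varphi(\xi)=2^{-\xi}\LL^{\kappa-\kappa\log\kappa}(2\pi\kappa Y)^{-1/2}(1+O(1/Y))$. Since $x2^{-\xi}=b\sqrt x$, this proves the formula in (2).

Clearly $\Psi_\kappa$ is periodic and $O_\epsilon(1)$. The computation above evaluates $S(x,2^{-\xi})$ for arbitrary real $x$ and $\xi=\kappa Y$. By \eqref{eq:Sorder} and \eqref{eq:Xi},
\[S(x,2^{-\xi})\gg\Xi/\sqrt Y=x2^{-\xi}\LL^{\kappa-1-\kappa\log\kappa}/\sqrt Y.\]
So $\Psi_\kappa(\xi)+O_\epsilon(1/Y)\gg1$. Letting $\xi\to\infty$ with $\kappa$ and $\xi\bmod1$ fixed shows that $\Psi_\kappa\gg1$.

Finally, unfolding the sum and applying Mellin inversion gives
\[\int_0^1\Psi_\kappa(\xi)e^{2\pi i\xi}\,\mathrm d\xi=\frac{W(s)}{\sqrt{2\pi\kappa}\,\log2},\qquad s=\frac{\log(2\kappa)+2\pi i}{\log2}.\]
Here $z=\kappa$ and $0<\Ree s<1$. The sum over $j$ in \eqref{eq:C} is positive if $p\not\equiv1\pmod4$. Otherwise it differs from $1$ by at most $\sum_{j\ge1}(j+1)5^{-j}=9/16$. So $W(s)\ne0$, and $\Psi_\kappa$ is not constant. \qed

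\section{Distinct distances in convex subsets of lattices: Proof of Theorem \ref{thm:convex}}
Let $\KK$ be the convex hull of $P$, so that $P=\KK\cap\Lambda$. Put $\Omega=\KK-\KK$, and choose $z_0\in P-P$ of length $d$. Let $w'\ge w$ be the extent of $\KK$ perpendicular to $z_0$. Then $dw'/2\le\operatorname{area}(\KK)\le dw$, so $w'\le2w$. Pick's theorem gives $N\asymp dw$. The lattice polygon $\Omega$ lies in a $2d\times4w$ rectangle with axis $\R z_0$, so Pick's theorem also gives $D(P)\ll N$.

\textbf{Lattices that are not arithmetic.} Suppose that five points of $\Lambda$ lie on a circle. In lattice coordinates they are integer points with no three collinear. They determine a unique conic, which has a rational equation, and so $\Lambda$ is arithmetic. For any other lattice, each distance from a given point thus occurs at most four times. Hence $D(P)\ge(N-1)/4$.

Now let $\Lambda$ be arithmetic. It is similar to $\Z+\Z\omega$ with $\omega$ imaginary quadratic. After a fixed similarity we may assume that $f\OO\subset\Lambda\subset\OO$, with $\OO$ as in \S\ref{sec:inputs} and $f\in\mathbb N$. Put $x=d^2$ and $\eta=w/d$.

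\textbf{The range $\eta<1/\LL$.} By \eqref{eq:PiEnds} we have $x\Pi\asymp N$, so we need $D(P)\gg N$. At least half the points of $P$ project onto the diameter at distance at least $d/2$ from one of its endpoints. Take that endpoint as the origin, and call these points $P'$. They lie in a sector of radius $d$ and opening $8\eta$.

Let $z\ne z'$ in $P'$ have equal length. Then $z+z'$ has length at most $2d$ and is a multiple of a primitive $v\in\OO$ in the same sector. Also $z-z'$ has length at most $8w$ and is a multiple of a primitive $v'\perp v$. Multiplying $v'$ by the square root of the discriminant gives a nonzero integer multiple of $v$, so $|v'|\gg|v|$. Each $v$ therefore arises from $O(dw/|v|^2)$ pairs. By Lemma \ref{lem:sector}, there are $\ll dw(1+\eta\LL)\ll N$ pairs in all. Cauchy--Schwarz gives $D(P)\gg N$.

\textbf{The upper bound for $\eta\ge1/\LL$.} If $\eta\ge\LL^{-0.3}$, then \eqref{eq:LSD} with $s=0$ and \eqref{eq:PiEnds} give $D(P)\ll x\LL^{-1/2}\asymp x\Pi$. Otherwise, note that a point $z\in\Omega$ of norm $n$ makes an angle at most $\pi w/\sqrt n$ with the line $\R z_0$. As $\nu\le6$, we get $\|\vartheta(z)-\vartheta(z_0)\|\le3w/\sqrt n$. Apply Proposition \ref{prop:order} to the $6\eta$-admissible intervals with center $\vartheta(z_0)$ and length $\min\{1,6w/\sqrt n\}$. This gives $D(P)\ll x\Pi(x,6\eta)\ll x\Pi(x,\eta)$.

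\textbf{The lower bound for $\eta\ge1/\LL$.} We first show that $\frac12\Omega\cap\Lambda\subset P-P$. Let $z=(k_1-k_2)/2\in\Lambda$ with $k_1,k_2\in\KK$. Then $\KK\cap(\KK+z)$ contains $\frac12(k_1+\KK)$. By Blaschke's inequality, a planar convex set of width $w/2$ contains a disc of radius $w/6$. As $w\ge d/\LL$ is large, this disc contains a point of $\Lambda$. Hence $z\in P-P$.

Next, $\Omega$ contains $z_0$ and the disc of radius $w$ about $0$. So $\frac12\Omega$ contains the disc with center $z_0/4$ and radius $w/4$, and hence a sector of radius $d/4$ and opening $2\eta$. Count the norms of the $z\in\OO$ for which $fz$ lies in this sector. We apply Proposition \ref{prop:order} at $x/(16f^2)$, with a constant interval of length $\eta'=\min\{\eta/2,\LL^{-0.3}\}$. The properties of $\Pi$ recorded in \S\ref{sec:inputs} give
\[D(P)\gg x\,\Pi(x,\eta')\gg x\,\Pi(x,\eta).\]

\textbf{The criterion.} Write $\eta=2^{-\xi}$. By \eqref{eq:PiPoisson} and the Berry--Esseen theorem,
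\[\frac{D(P)}N\asymp\frac{\Pi(x,\eta)}\eta=\E\min\{1,2^{\xi-Z'}\}=\Phi\Big(\frac{\xi-Y}{\sqrt Y}\Big)+O(Y^{-1/2}).\]
If $\eta\ge1/\LL$, then $\log\log N=Y+o(1)$, and the right side tends to $0$ exactly when \eqref{eq:criterion} holds. If $\eta<1/\LL$, then $D(P)\asymp N$, and the quotient in \eqref{eq:criterion} is positive because $N\ll x$. This completes the proof. \qed

\end{document}
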